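\documentclass[reqno,12pt]{amsart}
\usepackage[left=3cm, top=3cm, bottom=3cm, right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tw}{\widetilde W}
\newcommand{\tv}{\widetilde V}
\newcommand{\ii}{\mathbf i}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title[Frobenius manifolds and extended affine Weyl groups]
{Frobenius manifolds and extended affine Weyl groups with an arbitrary set of marked nodes}
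\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D45; Secondary 20F55}
\keywords{Extended affine Weyl group, Frobenius manifold}

\begin{abstract}
We attach an extended affine Weyl group $\tw^{(S)}(R)$ to every irreducible root system $R$ and every
nonempty set $S$ of nodes of its Dynkin diagram, and prove a Chevalley-type theorem for it. We show that
a finite covering of a Zariski open part of the orbit space is always a Frobenius manifold. We then
determine all pairs $(R,S)$ for which the orbit space itself has a semisimple Frobenius manifold
structure, and all pairs for which it has one with a polynomial flat pencil of metrics. For the classical
root systems every $S$ is possible, and we give Landau--Ginzburg superpotentials. For $E_6,E_7,E_8$ only
the node chosen by Dubrovin and Zhang is possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

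The WDVV equations of two dimensional topological field theory were given a geometric form by
B.~Dubrovin \cite{Du1996} in the notion of a Frobenius manifold. Besides its invariant flat metric
$\eta$, such a manifold has a second flat metric $g$, the intersection form. One can start from a
reflection group, take for $g$ the invariant metric on its orbit space, and look for the rest of the
structure. Dubrovin did this for the finite Coxeter groups.

B.~Dubrovin and Y.~Zhang \cite{DZ1998} did it for an extension of the affine Weyl group of a root system
$R$ that depends on one marked node. Their node is arbitrary in type $A_l$ and prescribed in the other
types. P.~Slodowy \cite{SL1997} observed that their Chevalley-type theorem holds for every node, which
raised the question whether the Frobenius manifold exists for every node. The types $B_l,C_l,D_l$ were
treated in \cite{DSZZ2019}, where the exceptional types were left as a problem.

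D.~Zuo \cite{Z2019} marked two adjacent nodes and constructed a Frobenius manifold structure on the orbit
space of $\tw^{(k,k+1)}(A_l)$. He reported that he found none for $B_2$, $C_2$ and $G_2$. S.~Ma and
D.~Zuo \cite{MZ2024} extended the construction to any two nodes of $A_l$. The superpotentials of these
manifolds have one movable pole. Superpotentials of type $A$ with several movable poles, and their
potentials, were studied by A.~Proserpio and I.~Strachan \cite{PS} and by A.~Proserpio and K.~van Gemst
\cite{PvG}. In \cite{PS} a Chevalley-type theorem is pointed out as the missing ingredient in that case.
All this leads to the question

\smallskip
{\it For which root systems and which sets of marked nodes is the orbit space a Frobenius manifold?}
\smallskip

Let $R$ be an irreducible reduced root system in an $l$-dimensional Euclidean space $V$, with simple
roots $\al_j$ numbered as in \cite{Bour}, fundamental weights $\om_j$, fundamental coweights
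$\om_j^\vee$, coroot lattice $Q^\vee$ and Weyl group $W$. Fix a nonempty set $S\subset\{1,\dots,l\}$ and put
\[
r=|S|,\qquad n=l+r,\qquad V^S=\mathrm{span}\{\om_s\mid s\in S\},\qquad \tv=V_\C\oplus V^S_\C .
\]
The group $\tw=\tw^{(S)}(R)$ acts on $\tv$ and is generated by
\begin{equation}\label{group}
(x,\xi)\mapsto(wx+2\pi\ii\beta,\ \xi),\qquad
(x,\xi)\mapsto(x+2\pi\ii\om_s^\vee,\ \xi-2\pi\ii\om_s^\vee),
\end{equation}
where $w\in W$, $\beta\in Q^\vee$ and $s\in S$. It preserves the flat metric
\begin{equation}\label{metric}
g=(d\xi,d\xi)-(dx,dx)
\end{equation}
and, for each $\rho\in V^S_\C$, the constant vector field $E_\rho=(0,\rho)$. The functions
\begin{equation}\label{gens}
y^j=e^{(\om_j,\xi)}y_j(x),\quad y_j(x)=\sum_{\mu\in W\om_j}e^{(\mu,x)}\quad(1\le j\le l),
\qquad q_s=e^{(\al_s,\xi)}\quad(s\in S)
\end{equation}
freely generate a ring $\A$ of invariants (Theorem \ref{chev}). They identify the orbit space
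$\M=\M^{(S)}(R)=\tv/\tw$ with $\C^l\times(\C^*)^r$. Components of tensors will be taken in the
coordinates $y^j,\log q_s$.

\begin{de}\label{def}
An \emph{algebraic structure} on $\M$ is a Frobenius manifold structure with algebraic structure tensors
and intersection form $g$, defined on a connected finite unramified covering of a nonempty Zariski open
subset of $\M$. It is \emph{rational} if the covering is trivial. It is \emph{polynomial} if, in addition,
the contravariant components $\eta^{ij}$ belong to $\A$ and the Euler vector field is $E_\rho$ with
$\rho\in V^S$ dominant.
\end{de}

The last condition says that the Euler vector field defines a nonnegative grading of $\A$. The word
``polynomial'' refers to the flat pencil and not to the potential. The structures of
\cite{DZ1998,Z2019} are polynomial in this sense. By ``semisimple'' we mean semisimple at a generic point.

\begin{Mthm}\label{mt1}
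Let $(R,S)$ be arbitrary, and let $\rho\in V^S$ be any nonzero vector with $(\om_s,\rho)\in\Z$ for all
$s\in S$. Then $\M^{(S)}(R)$ has a semisimple algebraic structure of charge $d=1$ with Euler vector
field $E_\rho$.
\end{Mthm}

\begin{Mthm}\label{mt2}
The orbit space $\M^{(S)}(R)$ has a semisimple rational structure if and only if one of the following holds:
\begin{enumerate}
\item $R$ is of type $A_l,B_l,C_l$ or $D_l$, and $S$ is arbitrary;
\item $R$ is of type $F_4$ or $G_2$, and $S$ is any single node;
\item $R$ is of type $E_6,E_7$ or $E_8$, and $S$ consists of the trivalent node.
\end{enumerate}
\end{Mthm}

\begin{Mthm}\label{mt3}
The orbit space $\M^{(S)}(R)$ has a polynomial structure if and only if, up to an automorphism of the
Dynkin diagram, $(R,S)$ occurs in the following table.
\[
\begin{array}{l|l}
R&S\\ \hline
A_l\ (l\ge1),\ C_l\ (l\ge2)&\text{arbitrary}\\
B_l\ (l\ge3)&S\subset\{1,\dots,l-1\}\\
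D_l\ (l\ge4)&S\subset\{1,\dots,l-2\}\\
E_6,\ E_7,\ E_8&\{4\}\\
F_4&\{1\},\ \{2\},\ \{4\}\\
G_2&\{2\}
\end{array}
\]
Every polynomial structure is semisimple and has charge $1$. In the classical types the unity can be
taken in the form \eqref{unit}, and then \eqref{LG} is a Landau--Ginzburg (LG) superpotential. In type
$A_l$ the polynomial structure is unique up to a translation of $\xi$.
\end{Mthm}

For $R=A_l$ and $S=\{k,k+1\}$ we recover the Frobenius manifold of \cite{Z2019}. For general $S$ in type
$A_l$ the superpotentials are those of \cite{PvG}, where their potentials are described; what we add in
this type is the group, its invariant theory and the uniqueness. Contrary to what the search in
\cite{Z2019} suggested, $B_2=C_2$ with both nodes marked does have a polynomial structure
(Example \ref{exC2}); its unity has nonconstant coefficients. For $G_2$ the obstruction is real. For one
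marked node, Main Theorems \ref{mt1} and \ref{mt2} settle the exceptional cases of the question of
Dubrovin, Zhang and Slodowy within the class of semisimple structures.

If $R$ is not simply laced, the earlier papers translate by an integer multiple of $\om_s^\vee$, so their
groups have finite index in ours. Our structures pull back to their orbit spaces, and the proof of Main
Theorem \ref{mt2} applies to their groups without change. Rescaling the inner product only multiplies
$g$ by a constant, which is immaterial.

All the proofs follow the flat coordinates of $g$ along the trajectories of the unity. The construction
adapts Dubrovin's residue calculus on Hurwitz spaces \cite[Lecture 5]{Du1996} to $V$-valued differentials
on Galois coverings with group $W$. Spectral curves were used for the Dubrovin--Zhang node in \cite{BvG}.
The obstructions come from counting in two ways the points where a trajectory meets the discriminant.

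\section{The extended affine Weyl groups $\tw^{(S)}(R)$}

We write $Q$ and $P$ for the root and weight lattices, and $W_a=W\ltimes2\pi\ii Q^\vee$. The mirrors of
$W_a$ are the hyperplanes $(\al,x)\in2\pi\ii\Z$, $\al\in R$. Let $J$ be the complement of $S$. For
$K\subset J$ we denote by $V_K$ the span of the $\al_j$, $j\in K$, and by $R_K,Q_K,P_K,W_K$ the
corresponding root system, lattices and Weyl group. Thus $V=V^S\oplus V_J$.

\begin{de}
$\A=\A^{(S)}(R)$ is the ring of $\tw$-invariant finite linear combinations of exponentials
$e^{(\mu,x)+(\nu,\xi)}$, $\mu\in V$, $\nu\in V^S$, that stay bounded along every ray
\begin{equation}\label{ray}
(x^0+t\om_s^\vee,\ \xi^0-t\om_s^\vee),\qquad t\to+\infty,\quad s\in S .
\end{equation}
\end{de}

For one node the next theorem is in \cite{DZ1998,SL1997}, and for two nodes of $A_l$ it is in
\cite{Z2019,MZ2024}.

\begin{thm}[Chevalley-type theorem]\label{chev}
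$\A$ is the polynomial ring in $y^1,\dots,y^l$ and $q_s$, $s\in S$.
\end{thm}

\begin{proof}
The exponential $e^{(\mu,x)+(\nu,\xi)}$ is invariant under the translations in $\tw$ if and only if
$\mu\in P$ and all $m_s=(\nu-\mu,\om_s^\vee)$ are integers. So the invariant combinations have the basis
\[
f_{\mu,m}=\prod_{s\in S}q_s^{m_s}\cdot e^{(\mu,\xi)}\sum_{\mu'\in W\mu}e^{(\mu',x)},
\qquad \mu\in P\text{ dominant},\quad m\in\Z^S .
\]
Along \eqref{ray} the term with index $\mu'$ is multiplied by $\exp(-t(m_s+(\mu-\mu',\om_s^\vee)))$.
Here $(\mu-\mu',\om_s^\vee)\ge0$, with equality for $\mu'=\mu$. Different $f_{\mu,m}$ have no exponential
in common, so $\A$ is spanned by the $f_{\mu,m}$ with all $m_s\ge0$.

If $\mu=\sum n_j\om_j$, then $\prod y_j^{n_j}$ is the orbit sum of $\mu$ plus a combination of orbit sums
of dominant weights $\mu'\ne\mu$ for which $\mu-\mu'$ is a sum of simple roots \cite[VI.3.4]{Bour}. For
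such $\mu'$ the function $e^{(\mu-\mu',\xi)}$ is a monomial in the $q_s$. By induction on $\mu$, each
$f_{\mu,0}$ is a polynomial in the functions \eqref{gens}. These functions are algebraically independent
because the $y_j(x)$ are.
\end{proof}

The $y_j$ identify $V_\C/W_a$ with $\C^l$, so $(y,q)$ identifies $\M$ with $\C^l\times(\C^*)^r$. The
contravariant components $g^{ij}$ are invariant and bounded along \eqref{ray}, hence $g^{ij}\in\A$. The
Jacobian of $y_1,\dots,y_l$ is a constant multiple of the Weyl denominator. Therefore
\begin{equation}\label{disc}
\det(g^{ij})=\const\cdot\Delta,\qquad
\Delta=e^{2(\om_1+\dots+\om_l,\xi)}\prod_{\al\in R}\bigl(1-e^{(\al,x)}\bigr).
\end{equation}
On $\tv$ the function $\Delta$ vanishes to order two along each mirror. So $\Delta$ is reduced on $\M$,
and the smooth points of $\{\Delta=0\}$ are the images of the points lying on exactly one mirror.

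For a nonzero dominant $\rho\in V^S$, the field $E_\rho$ grades $\A$ by
\[
\deg y^j=d_j:=(\om_j,\rho)>0,\qquad \deg q_s=(\al_s,\rho)\ge0 .
\]

\begin{lem}\label{flow}
Let $\rho$ be nonzero and dominant, and let $e\neq0$ be a vector field with components in $\A$ such that
$[E_\rho,e]=-e$. Then $e(q_s)=0$, and the flow $\Phi_\lm$ of $e$ is polynomial with Jacobian $1$. If
$f\in\A$ is homogeneous of degree $m$, then $f\circ\Phi_\lm$ has degree at most $m$ in $\lm$, and the
coefficient of $\lm^m$ lies in $\C[q]$. At a generic point, $\Delta\circ\Phi_\lm$ has only simple roots
in $\lm$.
\end{lem}

\begin{proof}
The derivation $e$ lowers degrees by one. So it kills $\log q_s$ and is locally nilpotent on $\A$, and
$f\circ\Phi_\lm=\sum_k \lm^k e^k(f)/k!$. Elements of degree $0$ lie in $\C[q]$. The Jacobian is a nowhere
vanishing polynomial in $\lm$, hence equals $1$. Choose $f$ with $h=e(f)\ne0$ and $e(h)=0$. Then
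$\C[\M][h^{-1}]=B[t]$, where $t=f/h$, $e=\p/\p t$ and $B$ is the kernel of $e$. Since $\Delta$ is reduced,
it is a separable polynomial in $t$ over the fraction field of $B$.
\end{proof}

\section{Flat pencils of metrics and families of periods}

We recall some standard facts from \cite[Lecture 3]{Du1996} and \cite[Chapter I, \S3]{Man}. On any
Frobenius manifold one has $[E,e]=-e$, the contravariant metrics satisfy $\mathcal L_eg=\eta$ and
$\mathcal L_e\eta=0$, and the covariant ones satisfy $\eta(e,\cdot)=g(E,\cdot)$. The eigenvalues $u_i$ of
multiplication by $E$ are the roots of $\det(g^{ij}-u\eta^{ij})$. The manifold is semisimple if and only
if they are generically distinct. They are then local coordinates, and with $\p_i=\p/\p u_i$,
\begin{equation}\label{can}
\begin{gathered}
\p_i\cdot\p_j=\delta_{ij}\p_i,\qquad e=\sum\p_i,\qquad E=\sum u_i\p_i,\\
\eta=\sum\eta_i\,du_i^2,\qquad g=\sum\frac{\eta_i}{u_i}\,du_i^2 ,
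\end{gathered}
\end{equation}
where $e(\eta_i)=0$ and $\sum\eta_idu_i$ is closed. In particular a semisimple structure is determined
by $g$ and $e$. Conversely, suppose that $\eta_i=\p_i\tau\ne0$, that $e(\tau)$ and $E(\tau)$ are
constants, and that $\eta$ is flat. Then \eqref{can} is a Frobenius manifold of charge $1$.

\begin{de}\label{per}
Let $u_1,\dots,u_N$ be nowhere vanishing holomorphic functions with disjoint ranges on a polydisc $U$. A
\emph{family of periods} is a multivalued holomorphic map $X$ from
$\{(\lm,t)\in\C\times U\mid\lm\ne u_i(t)\}$ to $V_\C$, with monodromy in $W_a$, such that:
\begin{itemize}
\item[(a)] near $\lm=u_i$, each branch is holomorphic in $\sqrt{\lm-u_i}$ and $t$, and its monodromy is a
reflection;
\item[(b)] near $\lm=\infty$, one branch has a convergent Puiseux expansion
\begin{equation}\label{inf}
X=\rho\log\lm+\sum_{\nu\ge0}X_\nu(t)\lm^{-\nu}
\end{equation}
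with $\rho\in V^S$ and $X_0=-\xi+\const$, where $\xi$ takes values in $V^S_\C$.
\end{itemize}
\end{de}

Suppose that \eqref{inf} has the monodromy $X\mapsto cX+2\pi\ii\beta$ around infinity. Comparing
coefficients gives
\begin{equation}\label{mon}
c\rho=\rho,\qquad (1-c)X_0=2\pi\ii(\beta-\rho),\qquad cX_\nu=e^{-2\pi\ii\nu}X_\nu\quad(\nu>0).
\end{equation}
So $\rho$ is the orthogonal projection of $\beta$ to the fixed space $V^c$ of $c$. By (a),
\[
X=X|_{\lm=u_i}+2\psi_i\,a_i\sqrt{\lm-u_i}+O(\lm-u_i),
\]
where $a_i$ is a unit normal of the mirror and $\psi_i$ is a function on $U$. Below, $d$ is the
differential on $U$ at fixed $\lm$.

\begin{lem}\label{res}
For any family of periods,
\begin{equation}\label{key}
(d\xi,d\xi)-(dX,dX)=\sum_{i=1}^N\frac{\psi_i^2\,du_i^2}{u_i-\lm},\qquad
d(\rho,\xi)=\sum_{i=1}^N\psi_i^2\,du_i .
\end{equation}
\end{lem}

\begin{proof}
Let $\p$ be a tangent vector to $U$. The monodromy acts on $\p X$ and $\p_\lm X$ through $W$, so their
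inner products are single-valued in $\lm$. Near $u_i$,
\[
\p X=-\frac{\psi_ia_i\,\p u_i}{\sqrt{\lm-u_i}}+O(1),\qquad
\p_\lm X=\frac{\psi_ia_i}{\sqrt{\lm-u_i}}+O(1).
\]
Thus $(\p X,\p X)$ has at most simple poles, with residues $\psi_i^2(\p u_i)^2$, and tends to
$(\p\xi,\p\xi)$ at infinity. This is the first identity. Likewise $(\p_\lm X,\p X)$ has residues
$-\psi_i^2\p u_i$ and equals $-(\rho,\p\xi)\lm^{-1}+o(\lm^{-1})$ at infinity. This is the second.
\end{proof}

\begin{prop}\label{frob}
Suppose that $N=n$, that the $u_i$ are coordinates on $U$, that all $\psi_i\ne0$, and that
\begin{equation}\label{hom}
\Bigl(\p_\lm+\sum\p_i\Bigr)X=0,\qquad\Bigl(\lm\p_\lm+\sum u_i\p_i\Bigr)X=0 .
\end{equation}
Put $x=X|_{\lm=0}$. Then $(x,\xi):U\to\tv$ is a local biholomorphism, and \eqref{can} with
$\eta_i=\psi_i^2$ is a Frobenius manifold structure of charge $1$ with intersection form \eqref{metric}
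and Euler vector field $E_\rho$. Moreover
\begin{equation}\label{flat}
\eta=\sum_{0\le\nu\le1}(dX_\nu,dX_{1-\nu}).
\end{equation}
\end{prop}

\begin{proof}
The right hand side of the first identity \eqref{key} is nondegenerate. So for fixed $\lm$ the map
$(X,\xi)$ is a local biholomorphism to $\tv$, and this metric is flat. Multiplying it by $-\lm$ and letting
$\lm\to\infty$ shows that $\eta$ is flat. The coefficient of $\lm^{-1}$ gives \eqref{flat}, and $\lm=0$
gives the intersection form. By \eqref{hom} we have $e(\xi)=0$, $E(\xi)=\rho$ and $E(x)=0$. Hence
$\tau=(\rho,\xi)$ satisfies $e(\tau)=0$ and $E(\tau)=(\rho,\rho)$, and $\eta_i=\p_i\tau$ by \eqref{key}.
\end{proof}

If $V^c=V^S$, then by \eqref{mon} the $X_\nu$ with $0\le\nu\le1$ have $l+r$ components in all. By
\eqref{flat} these components are flat coordinates of $\eta$, and $E(X_\nu)=\nu X_\nu$ for $\nu>0$.

\begin{prop}\label{crit}
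Let $\rho$ and $e$ be as in Lemma \ref{flow}. For generic $(x,\xi)$, let $(X(\lm),\xi)$ be a lift to $\tv$
of the trajectory $\lm\mapsto\Phi_{-\lm}(y,q)$. Suppose that the trajectory meets $\{\Delta=0\}$ in at
most $n$ points, and that $X$ satisfies {\rm(b)} with this $\rho$ and this $\xi$. Then $\M$ has a
semisimple polynomial structure with unity $e$ and Euler vector field $E_\rho$.
\end{prop}

\begin{proof}
By Lemma \ref{flow} the trajectory crosses $\{\Delta=0\}$ transversally at smooth points, say at
$\lm=u_1,\dots,u_N$ with $N\le n$. So $X$ is a family of periods. At $\lm=0$, \eqref{key} reads
$g=\sum\psi_i^2du_i^2/u_i$. Since $g$ has rank $n$, we get $N=n$, the $u_i$ are coordinates, and
$\psi_i\ne0$. The group law of $\Phi$ and the relation $[E_\rho,e]=-e$ give $e(u_i)=1$,
$E_\rho(u_i)=u_i$ and \eqref{hom}. So Proposition \ref{frob} applies. The structure is determined by $g$
and $e$, hence rational, and $\eta^{ij}=(\mathcal L_eg)^{ij}\in\A$.
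\end{proof}

\section{Frobenius manifold structures on coverings of the orbit space}

\begin{proof}[Proof of Main Theorem \ref{mt1}]
\emph{The monodromy.} Put $d_s=(\om_s,\rho)$. For each $s\in S$ take the reflections in
$(\al_s,x)=2\pi\ii d_s$ and in $(\al_s,x)=0$. Follow these $r$ pairs by the simple reflections $s_j$,
$j\in J$. We obtain $n$ reflections in $W_a$, whose roots we call $\beta_1,\dots,\beta_n$. Their linear
parts generate $W$, and their product is
\[
x\mapsto cx+2\pi\ii\sum_{s\in S}d_s\al_s^\vee,\qquad c=\prod_{j\in J}s_j .
\]
Here $V^c=V^S$, and the projection of $\sum d_s\al_s^\vee$ to $V^S$ is $\rho$. Let $u$ vary near a point
with distinct nonzero coordinates. Assign the $n$ reflections to standard loops in
$\C\setminus\{u_1,\dots,u_n\}$, so that their product is the monodromy along a large circle. The linear
parts define a connected Galois covering $C\to\mathbb P^1$ with group $W$, and a point
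$\infty_0\in C$ over $\infty$ with stabilizer $\langle c\rangle$.

\emph{The periods.} For every $\rho'\in V^S_\C$ there is a $W$-equivariant $V_\C$-valued differential
$\Omega$ on $C$, holomorphic except for simple poles over $\infty$, with polar part $\rho'd\lm/\lm$ at
$\infty_0$. Indeed, the required residues add up to a $W$-invariant vector, hence to zero. So some
differential has these residues, and we average it over $W$.

The integral $X=\int\Omega$ has affine monodromy with the prescribed linear parts. It is bounded near
$u_i$, so its monodromy there is the reflection in a hyperplane $(\beta_i,x)=m_i$. For arbitrary
$m\in\C^n$, let $L(m)$ be the projection to $V^S_\C$ of the translation part of the product of these
reflections. The map $L$ is linear. By \eqref{mon} we have $L(m)=2\pi\ii\rho'$ for the monodromy of $X$,
so $L$ is onto. Its kernel has dimension $l$, and therefore consists exactly of the vectors
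$((\beta_i,v))_i$ with $v\in V_\C$. Consequently, for $\rho'=\rho$ we can add a constant to $X$ so that it
has exactly the chosen monodromy in $W_a$.

A bounded equivariant holomorphic map $C\to V_\C$ is a $W$-invariant constant, hence zero. Applied to a
difference, this shows that $X$ is the only function with this monodromy that is bounded near the $u_i$
and has the form \eqref{inf}. Uniqueness gives $X(a\lm+b;\,au+b)=X(\lm;u)$ for $(a,b)$ near $(1,0)$.

\emph{Algebraicity.} The function $e^{(\al_j,X)}$ is meromorphic on $C$. Its divisor lies over $\infty$,
with multiplicities independent of $u$. Its value is $1$ at a ramification point fixed by $s_j$. These
properties determine it. By the Riemann existence theorem, the curves $C$ with their ramification points
and points over $\infty$ form an algebraic family over a finite unramified covering of the space of the
$u$. Hence $e^{(\al_j,X)}$ depends algebraically on $u$, and so does its leading coefficient
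$e^{(\al_j,X_0)}$. In particular $X$ is holomorphic in $u$. By \eqref{mon}, $X_0$ varies in a translate
of $V^S_\C$. So $X$ is a family of periods satisfying \eqref{hom}, and the functions $y^j,q_s$ of
$(X|_{\lm=0},\xi)$ are algebraic in $u$.

\emph{Nondegeneracy.} Suppose that $\psi_i\equiv0$. Then $\p_iX$ is bounded and equivariant, so it
vanishes. Thus $X$ does not depend on $u_i$, and it is holomorphic at $\lm=u_i$. This branch then takes
its values in the mirror, so $(\beta_i,\Omega)=0$ on $C$. Since $W$ acts irreducibly, $\Omega=0$, which
contradicts $\rho\ne0$.

Proposition \ref{frob} therefore applies near a generic $u$. The map $u\mapsto(y,q)$ is algebraic and
locally invertible. So the $u_i$ and the $\eta_i=\p_i(\rho,\xi)$ are algebraic functions on $\M$, and
\eqref{can} is defined on a finite unramified covering of a Zariski open subset.
\end{proof}

\section{Frobenius manifold structures on the orbit space and LG superpotentials}\label{exist}

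In this section we prove the existence statements of Main Theorems \ref{mt2} and \ref{mt3}.

\subsection{The classical root systems}
Let $(R,S)$ be a classical pair from the table, and put $k=\min S$, $k'=\max S$. We use the standard
coordinates $x_a,\xi_a$, $1\le a\le L$. In type $A_l$ we have $L=l+1$ and $\sum x_a=\sum\xi_a=0$, and we put
$m=l+1-k'$. In the other types $L=l$, and $\xi_b=0$ for $b>k'$. In all types $\xi_a=\xi_{a+1}$ for
$a\in J$, $a<L$. Define
\[
\begin{array}{l|c|c|c}
&z_a&p_b\ \ (k<b\le k')&p_b\ \ (k'<b\le L)\\ \hline
A_l&e^{x_a}&e^{-\xi_b}&0\\
B_l,\ C_l,\ D_l&2\cosh x_a&2\cosh\xi_b&2\text{ or }-2
\end{array}
\]
The signs in the last entry are arbitrary, except that $-2$ must occur in type $B_l$, and both $2$ and
$-2$ must occur in type $D_l$. This is possible because $k'\le l-1$, respectively $k'\le l-2$. The
superpotential is
\begin{equation}\label{LG}
\lm(z)=\frac{\cP(z)}{\cQ(z)},\qquad \cP=\prod_{a=1}^L(z-z_a),\qquad
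\cQ=(-1)^ke^{-k\xi_1}\prod_{b=k+1}^L(z-p_b).
\end{equation}
Put $l'=l$ in types $A_l$ and $C_l$, $l'=l-1$ in type $B_l$, and $l'=l-2$ in type $D_l$. For $j\le l'$ we
have $y_j=\sigma_j(z_1,\dots,z_L)$, the elementary symmetric function. Define
\begin{equation}\label{unit}
e=\sum_{j=k}^{l'}e^{\xi_{k+1}+\dots+\xi_j}\,\sigma_{j-k}(p_{k+1},\dots,p_L)\,\frac{\p}{\p y^j}.
\end{equation}
Let $\rho$ have coordinates $1/k$ for $a\le k$ and $0$ for $a>k$, except that in type $A_l$ its last $m$
coordinates are $-1/m$. This is a dominant vector of $V^S$.

\begin{thm}\label{classical}
$\M^{(S)}(R)$ has a semisimple polynomial structure with unity \eqref{unit} and Euler vector field $E_\rho$.
\end{thm}

\begin{proof}
Each term of the coefficient of $\p/\p y^j$ is a constant multiple of $e^{(\om_j-\mu,\xi)}$ with
$\mu\in W\om_j$ and $(\om_j-\mu,\rho)=0$. It is therefore a monomial of degree $0$ in the $q_s$. The
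coefficient vanishes unless $d_j=1$. So $e$ has components in $\A$ and $[E_\rho,e]=-e$.

The flow $\Phi_{-\lm}$ replaces $\cP$ by $\cP-\lm\cQ$. In types $A_l$ and $C_l$ this is a comparison of
coefficients. In type $B_l$ we also use $\cP(-2)=(-1)^ly_l^2$ and $\cQ(-2)=0$. In type $D_l$ we use that
$\cP(2)$ and $\cP(-2)$ are, up to sign, the squares of $y_l-y_{l-1}$ and $y_l+y_{l-1}$, and that
$\cQ(\pm2)=0$.

So the roots of $\lm(z)=\lm$ are the $e^{X_a(\lm)}$, respectively the $2\cosh X_a(\lm)$. As
$\lm\to\infty$, there are $k$ roots with $z^k\sim\pm\lm e^{-k\xi_1}$, and the others tend to the $p_b$. In
type $A_l$, the $m$ roots that tend to $0$ satisfy $z^m\sim\pm\lm^{-1}e^{-m\xi_{l+1}}$. Hence a suitable
lift satisfies $X=\rho\log\lm-\xi+\const+o(1)$. In type $D_l$ the parity of the sign changes can be
corrected in the last coordinate, where $\rho_l=\xi_l=0$. Thus (b) holds.

It remains to count the intersections with $\{\Delta=0\}$. In type $A_l$ they occur at critical values of
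$\lm(z)$. This function has degree $l+1$ and $r+1$ distinct poles. By the Riemann--Hurwitz formula it has
$2l-(l-r)=n$ critical points outside the poles. In the other types they occur at critical values or at
the finite values among $\lm(\pm2)$. Suppose that $\epsilon$ of the two points $\pm2$ are poles. The
degree is $l$ and there are $r+\epsilon$ distinct poles, so there are $l+r-2+\epsilon$ critical points
outside the poles. There are $2-\epsilon$ finite values $\lm(\pm2)$, so the total is at most $n$. Now apply
Proposition \ref{crit}.
\end{proof}

The function $\eta_i=\psi_i^2$ is the residue of $(\p_\lm X,\p_\lm X)\,d\lm$ at $u_i$. Write $z=e^\varphi$
in type $A_l$ and $z=2\cosh\varphi$ otherwise. Then $\eta_i$ is the sum of the residues of
$(d\varphi)^2/d\lm$ at the points of the $e^\varphi$-line over $u_i$, divided by $2$ outside type $A_l$. So
\eqref{LG} is an LG superpotential with primary differential $d\varphi$, up to a constant factor. For
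$r=1$, \eqref{unit} is the unity of \cite{DZ1998,DSZZ2019}. For $R=A_l$ and $S=\{k,k+1\}$ it is
$\p/\p y^k+\p/\p y^{k+1}$, as in \cite{Z2019}.

\subsection{The exceptional root systems}
The pairs $(E_l,\{4\})$, $(F_4,\{2\})$ and $(G_2,\{2\})$ are those of Dubrovin and Zhang. For them, with
$S=\{k\}$, \cite[Theorem 2.1]{DZ1998} gives a Frobenius manifold structure with intersection form $g$,
unity $\p/\p y^k$ and Euler vector field $E_\rho$, $\rho=\om_k/(\om_k,\om_k)$. It is polynomial, and it is
semisimple by Lemma \ref{ss} below.

Let $R=F_4$ and $S=\{s\}$ with $s=1$ or $s=4$. Let $R'$ be the set of long, respectively short, roots. It
is a system of type $D_4$ with highest root $\om_s$, and $\om_s^\vee$ is the coweight of its central node.
So $\tw^{(2)}(R')$ is a normal subgroup of finite index in $\tw^{(s)}(F_4)$, and the rays \eqref{ray} of
the two groups agree. Hence $\A^{(s)}(F_4)$ is the ring of invariants of the quotient group in
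$\A^{(2)}(R')$.

The group $W(F_4)$ fixes the generator $y^2$ of $\A^{(2)}(R')$ and permutes $y^1,y^3,y^4$. The coroots of
$F_4$ are coweights of $R'$, so the translations fix $y^2$ and multiply $y^1,y^3,y^4$ by signs. Thus the
unity $\p/\p y^2$ of $\M^{(2)}(R')$ is invariant and preserves $\A^{(s)}(F_4)$. The structure of Theorem
\ref{classical} therefore descends to a semisimple polynomial structure on $\M^{(s)}(F_4)$.

\subsection{Rational structures}
If $\tw^{(S)}(R)$ is a subgroup of finite index in $\tw^{(S)}(R')$, acting on the same $\tv$, then rational
structures pull back from $\M^{(S)}(R')$ to $\M^{(S)}(R)$.

For $R=B_l$ or $D_l$ we take $R'=C_l$. In type $D_l$ we first arrange, by the diagram automorphism, that
$l-1\in S$ implies $l\in S$. In the standard coordinates the two spaces $V^S$ then agree, and the Weyl
group and the coroot and coweight lattices of $R$ are contained in those of $C_l$.

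For $(F_4,\{3\})$ and $(G_2,\{1\})$ we give the long roots squared length $2$ and take $R'=R^\vee$. Then
$Q^\vee(R)\subset Q^\vee(R')$, and the marked node becomes the Dubrovin--Zhang node of $R'$. This gives
all the structures asserted in Main Theorem \ref{mt2}.

\subsection{An example}
\begin{ex}\label{exC2}\rm
Let $R=C_2$ and $S=\{1,2\}$. Then
\[
y^1=e^{\xi_1}(z_1+z_2),\quad y^2=e^{\xi_1+\xi_2}z_1z_2,\quad q_1=e^{\xi_1-\xi_2},\quad q_2=e^{2\xi_2},
\]
\[
g^{11}=2q_1y^2+8q_1^2q_2,\qquad g^{12}=4q_1q_2y^1,\qquad g^{22}=4q_2(y^1)^2-8q_1q_2y^2 ,
\]
and $e=\p/\p y^1+(1+q_2)\,\p/\p y^2$. The flat coordinates of $\eta$ are $\xi_1,\xi_2$ and
\[
t_1=y^1-q_1(1+q_2),\qquad t_2=\frac{y^2-(1+q_2)t_1}{1-q_2}.
\]
In these coordinates $e=\p_{t_1}$, $E=t_1\p_{t_1}+t_2\p_{t_2}+\p_{\xi_1}$, and the potential is
\[
F=\frac12t_1^2\xi_1+t_1t_2\xi_2+\frac12e^{2\xi_1}-2t_2e^{\xi_1}\sinh\xi_2
+\frac12t_2^2\log\frac{t_2}{\sinh\xi_2}.
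\]
\end{ex}

\section{Obstructions to Frobenius manifold structures}

\subsection{The periods of a rational structure}
The first part of the next lemma is a case of Scott's inequality \cite{Sc}. The second is close to a
characterization of parabolic quasi-Coxeter elements in \cite{DLM}.

\begin{lem}\label{scott}
Let $c$ be a product of $n$ orthogonal reflections whose roots span a nondegenerate space $V_1$. Then
$n\ge\dim V_1+\dim V_1^c$. If $R$ is simply laced, $V^c=V^S$, and the $n=l+r$ reflections generate $W$,
then $(1-c)P_J=Q_J$.
\end{lem}

\begin{proof}
Let $\beta_1,\dots,\beta_n$ be the roots. Applying the reflections one after another gives $1-c=BTB'$,
where $B'v=((\beta_i^\vee,v))_i$, the matrix $T$ is unitriangular, and $B(m)=\sum m_i\beta_i$. Sylvester's
rank inequality gives $\mathrm{rank}(1-c)\ge2\dim V_1-n$, which is the first claim.

In the second case the $\beta_i$ generate $Q$, because every root is conjugate to one of them. So
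$B:\Z^n\to Q$ is onto, its transpose $B':P\to\Z^n$ is split injective, and $T$ is integral. Modulo any
prime, $1-c:P\to Q$ therefore has rank at least $2l-n=l-r$, which is its rank over $\mathbb Q$. So its
image is a saturated sublattice of $Q$ spanning $V_J$, namely $Q_J$. Finally, the projection of $P$ to
$V_J$ is $P_J$.
\end{proof}

We call a vector or a linear map \emph{rational} if it is so with respect to the $\mathbb Q$-span of the
weights. The exponential of a linear form on $\tv$ is algebraic over $\C(\M)$ if and only if the form is
rational.

\begin{prop}\label{periods}
Let $\M$ have a semisimple rational structure. Then its charge is $1$, $E=E_\rho$ with $0\ne\rho\in V^S$,
and $e(\xi)=0$. Near a generic point, $X(\lm)=x(u_1-\lm,\dots,u_n-\lm)$ continues analytically to
$\C\setminus\{u_1,\dots,u_n\}$ and has the following properties.
\begin{enumerate}
\item Its monodromy group $\Gamma$ is generated by the $n$ local monodromies, which are affine reflections.
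A subgroup of finite index in $\Gamma$ consists of translations by $2\pi\ii Q^\vee$. The linear part $W'$
of $\Gamma$ is a finite group of rational isometries of $V$, normalized by $W$.
\item At infinity $X=\rho'\log\lm+\sum_{\nu\ge0}X_\nu\lm^{-\nu}$. Let $c\in W'$ be the linear part of the
monodromy there. Then $X_0=-\iota\xi+\const$ and $\rho'=\iota\rho$ for a rational isometry $\iota$ of $V^S$
onto $V^c$. The set $W'\iota$ is stable under $W$. The components of the $X_\nu$, $0\le\nu\le1$, in the
spaces allowed by \eqref{mon}, are local coordinates.
\item For $\lm\ne u_i$ the point $X(\lm)$ lies on no mirror of $\Gamma$. For $\lm=u_i$ it lies on exactly
one, and the equation of this mirror vanishes like $\sqrt{\lm-u_i}$.
\end{enumerate}
\end{prop}

\begin{proof}
To distinguish the two summands of $\tv$, we write $\Xi$ for the second one, the copy of $V^S$. The
metric $g$ is negative definite on $V$ and positive definite on $\Xi$. Put $p=(x,\xi)$.

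\emph{Step 1: the Euler vector field.} The form $g(E,\cdot)$ is closed and $\mathcal L_Eg=(1-d)g$. So
$E=\frac{1-d}2p+\const$ on $\tv$. Invariance under translations gives $d=1$, and invariance under $W$ gives
$E=E_\rho$ with $0\ne\rho\in\Xi_\C$.

\emph{Step 2: the monodromy.} Take a small ball $U$ in the canonical coordinates around a point
$p^0\in\tv$ at which the structure is defined and the $u_i$ are distinct and nonzero. Since
$e(\eta_i)=0$, the data \eqref{can} extend to $N=U+\C(1,\dots,1)\subset\C^n$. The metric $g$ is flat on
$N\setminus\{\prod u_i=0\}$, so $p$ continues there as a multivalued local isometry. Let $\Gamma$ be its
monodromy group and $W'$ the linear part of $\Gamma$.

Near $u_i=0$ the metric is holomorphic and nondegenerate in the coordinates $\sqrt{u_i}$ and $u_j$,
$j\ne i$. So $p$ is a local biholomorphism in these coordinates, and the isometry
$\sqrt{u_i}\mapsto-\sqrt{u_i}$ becomes an affine reflection. These $n$ reflections generate $\Gamma$. The
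group $\Gamma$ is locally constant as a function of $p^0$, and $p^0$ ranges over a connected $W$-invariant
set. Hence $\Gamma$ does not depend on $p^0$ and is normalized by $W$.

The $u_i$ are algebraically independent and algebraic over $\C(\M)$. So the exponentials of rational linear
forms in $p$ are algebraic functions of $u$. They have finitely many branches. Hence a subgroup of finite
index in $\Gamma$ fixes all characters of the torus $\tv/\Lambda$, where $\Lambda$ is the lattice of
translations in $\tw$, and this subgroup lies in $\Lambda$. Each branch is again algebraic over $\C(\M)$,
so the elements of $W'$ are rational.

The finite group $W'W$ preserves an orthogonal decomposition of $V\oplus\Xi$ into a negative definite and
a positive definite subspace. The irreducible $W$-module $V$ occurs only once in $V\oplus\Xi$, so this
decomposition is $V\oplus\Xi$. Thus every root of $W'$ lies in $V$ or in $\Xi$.

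\emph{Step 3: the expansion at infinity.} Let $V_1$ be the span of the roots of $W'$, and let $V_0$ be its
orthogonal complement. Both are rational. For the moment, write $p(u-\lm)=(X,p_0)$ according to
$V_1\oplus V_0$. The function $p_0$ is entire in $\lm$ and has algebraic exponentials, so it does not depend
on $\lm$. The exponentials of rational forms in $X$ are algebraic and have no zeros or poles for large
$|\lm|$. This gives the expansion in (2), with $\rho'$ rational and coefficients holomorphic in $u$.

The pull-back of $g$ by $u\mapsto p(u-\lm)$ is $\sum\eta_idu_i^2/(u_i-\lm)$. The coefficients of $\lm^0$
and $\lm^{-1}$ give
\[
g(dX_0,dX_0)=-g(dp_0,dp_0),\qquad \eta=-\sum_{0\le\nu\le1}g(dX_\nu,dX_{1-\nu}).
\]
By \eqref{mon}, the last sum involves $\dim V_1+\dim V_1^c$ functions. This number is at least $n$ because
$\eta$ is nondegenerate, and at most $n$ by Lemma \ref{scott}. So these functions are local coordinates,
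and $\dim V_1^c=\dim V_0$.

The first identity now shows that $X_0$ is locally a function of $p_0$, and that this function reverses
the sign of the flat metric. It is therefore affine: $X_0=-\iota p_0+\const$, where $\iota:V_0\to V_1^c$ is
an isomorphism reversing the sign of $g$. The exponentials of rational forms in $X_0$ are leading
coefficients of algebraic functions, hence algebraic in $u$. So $\iota$ is rational, and in particular real.

The identity $E(p)=(0,\rho)$ holds on all branches, so $W'$ fixes $\rho$, that is,
$\rho\in V_0\otimes\C$. Then $(\lm\p_\lm+E)X=0$, which gives $\rho'=\iota\rho$. In particular $\rho$ is real.

\emph{Step 4: $V_1=V$.} The space $V_1\cap V$ is $W$-invariant. If it is zero, then $V_1\subset\Xi$, so
$V_0$ is negative definite because of $\iota$. This contradicts $0\neq\rho\in V_0\cap\Xi$. Hence
$V\subset V_1$ and $V_0\subset\Xi$. So $V_1^c$ is negative definite, and therefore lies in $V$.

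Thus $\rho'\in V$, and the component of $X$ in $V_1\cap\Xi$ stays bounded at infinity. Its exponentials are
bounded algebraic functions of $\lm$, so this component does not depend on $\lm$. It then has no monodromy,
so $W'$ has no root in $\Xi$. We conclude that $V_1=V$ and $p_0=\xi$.

The map $\iota$ depends on the branch, but $W'\iota$ is locally constant in $p^0$, hence constant.
Replacing $p^0$ by $wp^0$ with $w\in W$ replaces $\iota$ by $w\iota$. This proves (1) and (2).

\emph{Step 5: the mirrors.} The elementary symmetric functions $\sigma_k(u)$ are rational on $\M$. So they
are meromorphic functions of $p\in\tv$. They are single-valued on $N$, so these meromorphic functions are
$\Gamma$-invariant. They are also local coordinates at every point of $N$, since the $u_i$ are distinct there.

Let $\gamma\in\Gamma$ fix a value of $p$ at a point of $N$. Through $p$, it induces a local automorphism of
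$N$, or of its double covering branched along $u_i=0$ if the point lies on this divisor. This automorphism
preserves all $\sigma_k(u)$. So it is the identity or the deck transformation. Together with the local
description in Step 2, this proves (3).
\end{proof}

\subsection{A numerical condition}

\begin{lem}\label{num}
Let $c\in W$ have the fixed space $V^S$, and let $\rho\in V^S$ be nonzero and dominant. Let $X$ be a series
\eqref{inf} satisfying \eqref{mon} with $\beta\in Q^\vee$, whose coefficients $X_\nu$, $0\le\nu<1$, are
generic among the solutions of \eqref{mon}. If $R$ is of type $E$, assume also that $c$ is a product of $n$
reflections generating $W$. If
\[
\prod_{\al\in R}\bigl(1-e^{(\al,X)}\bigr)\sim C\lm^n,\qquad C\ne0,\quad\lm\to\infty,
\]
then $(R,S)$ occurs in the table of Main Theorem \ref{mt3}, up to a diagram automorphism.
\end{lem}

\begin{proof}
\emph{Step 1: the degree.} Write $\rho=\sum d_j\al_j^\vee$, so that $d_j=(\om_j,\rho)>0$. For $s\in S$ the
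number $d_s=(\om_s,\beta)$ is an integer. The element $c$ lies in $W_J$ and has no fixed vector in $V_J$.
For $\al\in R_J$, let $\nu(\al)$ be the least $\nu\in(0,1)$ such that $\al$ does not vanish on
$\ker(c-e^{-2\pi\ii\nu})$. Since $\al$ is real, $\nu(\al)\le\frac12$. Put
\[
R_0=\{\al\in R_J\mid(\al,X_0)\in2\pi\ii\Z\}.
\]
The factor $1-e^{(\al,X)}$ has order $\lm^{(\al,\rho)}$ if $(\al,\rho)>0$. By genericity it has order
$\lm^{-\nu(\al)}$ if $\al\in R_0$, and order $1$ in all other cases. Hence
\begin{equation}\label{count}
l+r=2\sum_{j=1}^ld_j-\sum_{\al\in R_0}\nu(\al).
\end{equation}
Let $K$ run over the connected components of $J$, and put
\[
\kappa_K=\sum_{\al\in R_0\cap R_K}\nu(\al),\qquad
\varepsilon_K=2\sum_{j\in K}d_j-|K|-\kappa_K .
\]
Then \eqref{count} becomes
\begin{equation}\label{count2}
2\sum_{s\in S}(d_s-1)+\sum_K\varepsilon_K=0 .
\end{equation}
The vector $\mu_K=\sum_{j\in K}d_j\al_j^\vee$ is a nonzero dominant coweight of $R_K$. Indeed,
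$(\al_j,\rho)=0$ gives
\[
n_j:=(\al_j,\mu_K)=-\sum_{s\in S}d_s(\al_j,\al_s^\vee),\qquad j\in K .
\]
We have $2\sum_{j\in K}d_j=\sum_{\al\in R_K^+}(\al,\mu_K)$. By \eqref{mon}, the projection $x_K$ of
$X_0/2\pi\ii$ to $V_K\otimes\C$ satisfies
\begin{equation}\label{cong}
(1-c)x_K\equiv-\mu_K\pmod{Q_K^\vee}.
\end{equation}

\emph{Step 2: components of type $A_{m-1}$.} Number the nodes of $K$ by $1,\dots,m-1$. Here $c$ acts as an
$m$-cycle, so $\nu(\al)=1/m$ for all $\al\in R_K$. Put $a=\sum jn_j$ and $h=\gcd(a,m)$. By \eqref{cong},
consecutive coordinates of $x_K$ along the cycle differ by $\pm a/m$ modulo $\Z$, with a fixed sign. So
$R_0\cap R_K$ has $m(h-1)$ elements, and
\[
\varepsilon_K=\sum_jn_j\,j(m-j)-(m-1)-(h-1).
\]
If $\sum n_j\ge2$, then the first sum is at least $2(m-1)$, while $h\le m$. If $\mu_K=\om_j^\vee$, then
$\varepsilon_K=(j-1)(m-j-1)-(h-1)$ with $h\le\min(j,m-j)$. It follows that $\varepsilon_K\ge0$, with
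equality exactly for
\begin{equation}\label{list}
\mu_K=\om_1^\vee,\qquad\om_{m-1}^\vee,\qquad\om_1^\vee+\om_{m-1}^\vee,\qquad\text{or}\quad
\om_2^\vee\ \text{ with }m=4 .
\end{equation}
Here the coweights are those of $R_K$. In particular, $n_j\ge2$ is possible in \eqref{list} only if $|K|=1$
and $n_j=2$.

\emph{Step 3: the other components, for $R$ of type $E$.} We claim that $\varepsilon_K>0$ if $K$ is of type
$D_m$ $(4\le m\le7)$, $E_6$ or $E_7$. By Lemma \ref{scott}, $\det(1-c)$ on $V_K$ equals $[P_K:Q_K]$.

For $D_m$ this determinant is $4$, so $c$ consists of exactly two negative cycles. A root involving a
coordinate from a negative cycle of length $a$ has $\nu(\al)\le1/(2a)$. If $m=4$, this gives
$\kappa_K\le24/4=6$. In this case $K=\{2,3,4,5\}$ and both $1$ and $6$ are marked. So
$2\sum_Kd_j\ge12$ and $\varepsilon_K\geq2$. If $m\ge5$, then $\nu(\al)\le\frac16$, except for at most four
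roots with $\nu(\al)=\frac14$.

For $E_6$ and $E_7$, Galois conjugation shows that a root with $\nu(\al)>\frac16$ lies in the sum of the
eigenspaces whose eigenvalues have order at most $5$. The cyclotomic polynomials of orders $2,3,4,5$ take
the values $2,3,2,5$ at $1$. For $E_6$ the determinant is $3$, so this sum is at most a plane, with at most
six roots and $\nu=\frac13$. For $E_7$ the determinant is $2$ and the dimension is odd, so this sum is a
line, with at most two roots and $\nu=\frac12$. In all these cases
\[
\kappa_K\le\tfrac16|R_0\cap R_K|+\delta_K ,
\]
with $\delta_K$ as in the table below.

For $D_m$, some marked node is adjacent to a spinor node of $K$, and any other marked neighbor of $K$ is
adjacent to the vector node. For $E_6$ and $E_7$, the marked neighbor is adjacent to a minuscule node. If
$\mu_K$ is the fundamental coweight of this spinor or minuscule node, then $2\sum_Kd_j=a_K$. Moreover
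$\mu_K\notin Q_K^\vee$, so by \eqref{cong} $R_0\cap R_K$ is a proper closed subsystem of $R_K$. By \cite{BdS}
it has at most $N_K$ roots. For every other possible $\mu_K$ we have $2\sum_Kd_j\ge b_K$.
\[
\begin{array}{c|ccccc}
K&D_5&D_6&D_7&E_6&E_7\\ \hline
\delta_K&1/3&1/3&1/3&1&2/3\\
a_K&10&15&21&16&27\\
N_K&24&40&60&40&72\\
b_K&18&25&33&32&54\\
|R_K|&40&60&84&72&126
\end{array}
\]
In each column $a_K>|K|+N_K/6+\delta_K$ and $b_K>|K|+|R_K|/6+\delta_K$. This proves the claim.

\emph{Step 4: the diagrams.} Suppose that $(R,S)$ is not in the table. First let $R=F_4$ and $S=\{1,4\}$.
Then $d_2=d_1+d_4$ and $d_3=d_1/2+d_4$, so $2\sum d_j=5d_1+6d_4\ge11$. Since $R_J$ has eight roots, the
right hand side of \eqref{count} is at least $7$. But $l+r=6$.

In all other cases, either $R$ is of type $E$ or all components of $J$ are of type $A$. By \eqref{count2}
and Steps 2 and 3, all components are of type $A$, they satisfy \eqref{list}, and $d_s=1$ for all $s\in S$.
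Consider a simply laced arm with $b$ nodes attached to a marked node. The $d_j$ vary linearly along its
unmarked stretches. So the first node of the arm has $d_j=1$ if the arm contains a marked node, and
$d_j=b/(b+1)$ otherwise.

\emph{Types $D$ and $E$.} Let $t$ be the trivalent node. If $t\in S$, then $(\al_t,\rho)\ge0$ says that the
$d_j$ of its three neighbors add up to at most $2$. Each is at least $\frac12$. So either $S=\{t\}$, or two
of the arms are single unmarked nodes. If $t\in J$, its component is a path, so $t$ has $n_t\ge1$ marked
neighbors. If $n_t=3$, or if $n_t=2$ (and then $|K|\ge2$), \eqref{list} fails. If $n_t=1$, then $t$ is an
interior node of $K$, so $K$ is of type $A_3$ and $\mu_K=\om_2^\vee$. Again two of the arms are single
unmarked nodes. All the surviving pairs are in the table.

\emph{Types $B_l$ $(l\geq3)$ and $F_4$, with the short end of the double edge marked.} Let $j$ be the long
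end of this edge and $j'$ its other neighbor. If $j\in S$, then $(\al_j,\rho)=-d_{j'}<0$. If $j\in J$, then
$n_j\ge2$, so $K=\{j\}$ by \eqref{list}. But then $j'\in S$ and $n_j=3$, which \eqref{list} excludes.

\emph{Type $F_4$ with $2\in S$ and $3\notin S$.} Here $(\al_2,\rho)=2-d_1-2d_3$, with
$d_1\in\{\frac12,1\}$ and $d_3\in\{\frac23,1\}$. This is nonnegative only if $S=\{2\}$.

\emph{Type $G_2$ with $1\in S$.} Either $2\in J$ and $n_2=3$, or $2\in S$ and $(\al_2,\rho)=-1$. Both are
impossible.

This exhausts the pairs outside the table.
\end{proof}

\subsection{End of the proof of Main Theorem \ref{mt2}}
Let $R$ be exceptional, let $\M$ have a semisimple rational structure, and use the notation of Proposition
\ref{periods}. The group $W'W$ is an irreducible Weyl group of rank $l$ containing $W$. An exceptional Weyl
group has the largest order among those of its rank, so $W'W=W$. Thus $W'$ is a nontrivial normal subgroup
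of $W$ generated by reflections. So either $W'=W$, or $W'$ is of type $D_4$ in $W(F_4)$, or of type $A_2$ in
$W(G_2)$.

\emph{The case $W'=W$.} The group $\Gamma$ acts on the real part of $x$ through a finite group, which has a
fixed point. After a translation it is therefore a discrete reflection group of the Euclidean space
$\ii V$. It is irreducible, and it is infinite because $\rho'\ne0$. By \cite[V.3, VI.2.5]{Bour}, after a
further translation $\Gamma=W\ltimes2\pi\ii Q^\vee(R')$ for a root system $R'$ of the same type as $R$. The
function $\prod_{\al\in R'}(1-e^{(\al,X(\lm))})$ is $\Gamma$-invariant and has polynomial growth, so it is a
polynomial in $\lm$. By Proposition \ref{periods}(3) its degree is $n$.

The space $V^c$ is an intersection of mirrors of $W$. Choose simple roots of $R'$ for which a generic point
of $V^c$ close to $\rho'$ is dominant. Then $\rho'$ is dominant, and $V^c=V^{S'}$ for a set $S'$ of $r$ nodes
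of $R'$. By Proposition \ref{periods}, Lemma \ref{num} applies to $(R',S')$. Hence $r=1$, and $S'=\{4\}$ in
type $E$.

In type $E$, write $S=\{k\}$. The isometry $\iota$ is rational, so $(\om_k,\om_k)/(\om_4,\om_4)$ is the
square of a rational number. The numbers $(\om_j,\om_j)$, $j=1,\dots,l$, are
\[
E_6:\ \tfrac43,\,2,\,\tfrac{10}3,\,6,\,\tfrac{10}3,\,\tfrac43;\qquad
E_7:\ 2,\,\tfrac72,\,6,\,12,\,\tfrac{15}2,\,4,\,\tfrac32;\qquad
E_8:\ 4,\,8,\,14,\,30,\,20,\,12,\,6,\,2 .
\]
This forces $k=4$.

\emph{The case $W'\ne W$.} As above, choose a chamber of $W'$ such that $V^c$ is spanned by $r$ fundamental
weights of $W'$. The stabilizer of this chamber in $W$ acts as the full group of automorphisms of the
diagram $D_4$ or $A_2$. For $w$ in this stabilizer we have $w\iota\in W'\iota$. So $w$ sends each of the $r$
weights to a dominant weight in the same $W'$-orbit, that is, to itself. The only node fixed by all diagram
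automorphisms is the central node of $D_4$. Hence $r=1$.

Together with Section \ref{exist}, this proves Main Theorem \ref{mt2}. \qed

\subsection{End of the proof of Main Theorem \ref{mt3}}

\begin{lem}\label{ss}
The unity of a polynomial structure satisfies the hypotheses of Lemma \ref{flow}. At a generic point,
$\Delta\circ\Phi_{-\lm}$ has degree $n$ in $\lm$, and the structure is semisimple.
\end{lem}

\begin{proof}
We have $\eta(e,\cdot)=g(E_\rho,\cdot)=d(\rho,\xi)$, which is a constant combination of the $d\log q_s$. So
the components of $e$ are constant combinations of the $\eta^{ij}$, and Lemma \ref{flow} applies. The flow
$\Phi_{-\lm}$ pulls the contravariant metric $g$ back to $g-\lm\eta$ and has Jacobian $1$. By \eqref{disc},
\[
\det(g^{ij}-\lm\eta^{ij})=\const\cdot\Delta\circ\Phi_{-\lm}.
\]
The left hand side has degree $n$, and the right hand side has simple roots.
\end{proof}

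Let $\M$ have a polynomial structure. By Lemma \ref{ss}, Proposition \ref{periods} applies. Now
$(X(\lm),\xi)$ is a lift of the trajectory $\Phi_{-\lm}(y,q)$. So its monodromy lies in $W_a$, and
$\prod_{\al\in R}(1-e^{(\al,X)})$ has degree $n$. We show that $\iota$ is the inclusion $V^S\subset V$ for a
suitable lift. We use the following fact: if $\zeta,\zeta'\in V$ are dominant, then
\begin{equation}\label{dom}
|\zeta'|=|\zeta|\ \text{ and }\ (\om_j,\zeta')\le(\om_j,\zeta)\ \text{ for all }j
\quad\Longrightarrow\quad\zeta'=\zeta .
\end{equation}
Indeed, $(\zeta-\zeta',\zeta)$ and $(\zeta-\zeta',\zeta')$ are nonnegative with sum zero, so their
difference $|\zeta-\zeta'|^2$ vanishes.

Fix $j$. The $m$-th elementary symmetric function of the functions $e^{(\om_j,\xi)+(\mu,x)}$,
$\mu\in W\om_j$, belongs to $\A$ and has degree $md_j$. By Lemma \ref{flow}, the functions
\[
Y_\mu(\lm)=\lm^{-d_j}e^{(\om_j,\xi)+(\mu,X(\lm))}
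\]
are therefore the roots of a monic polynomial whose coefficients have limits in $\C[q]$ as $\lm\to\infty$.
In particular they are bounded. Choose the lift so that $\rho'$ is dominant. Then
$(\om_j,\rho')\le(\om_j,\rho)$ for all $j$, and $\rho'=\rho$ by \eqref{dom}.

Let $W_\rho$ be the stabilizer of $\rho$, and let $\mu\in W_\rho\,\om_j$. The limit of $Y_\mu$ is a nonzero
constant times $e^{(\om_j,\xi)-(\mu,\iota\xi)}$, so this function is integral over $\C[q]$. Put
$\xi=-t\zeta$, where $\zeta\in V^S$ is dominant and $t\to+\infty$. The $q_s$ stay bounded, so
$(\mu,\iota\zeta)\le(\om_j,\zeta)$.

If $\zeta$ is close to $\rho$, then so is $\iota\zeta$, and $w\iota\zeta$ is dominant for some
$w\in W_\rho$. By \eqref{dom}, $w\iota\zeta=\zeta$. These $\zeta$ fill a set with nonempty interior in $V^S$,
and $W_\rho$ is finite. So one $w$ works for all $\zeta\in V^S$. After changing the lift by $w$, we have
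\begin{equation}\label{final}
V^c=V^S,\qquad X=\rho\log\lm-\xi+\const+o(1).
\end{equation}
If $R$ is not of type $E$, Lemma \ref{num} now shows that $(R,S)$ is in the table. In type $E$ this follows
from Main Theorem \ref{mt2}.

It remains to prove the uniqueness in type $A_l$. By \eqref{count2} and Step 2 of the proof of Lemma
\ref{num}, all $d_s=1$. So $\rho$ is the vector of Section \ref{exist}. Then $d_j=1$ for $k\le j\le k'$, and
$d_j<1$ otherwise. Hence $e(y^j)\in\C[q]$ for $k\le j\le k'$, and $e(y^j)=0$ otherwise. So the flow replaces
$\cP$ by $\cP-\lm\widehat\cQ$, where $\widehat\cQ$ is divisible by $z^m$, has degree at most $l+1-k$, and
depends only on $\xi$. By \eqref{final},
\[
\widehat\cQ=C\,e^{-k\xi_1}z^m\prod_{b=k+1}^{k'}\bigl(z-C_be^{-\xi_b}\bigr)
\]
with nonzero constants $C,C_b$. For a component $K$ of $J$ between two marked nodes, $\mu_K$ is the highest
coroot of $R_K$, so $R_K\subset R_0$ by that same step. Thus $C_b=C_{b+1}$ whenever $b\in J$ and $k<b<k'$.
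There remain $r$ constants, and a translation of $\xi$ turns $\widehat\cQ$ into the polynomial $\cQ$ of
\eqref{LG}. Since $g$ and $e$ determine the structure, the proof is complete. \qed

\section{Conclusions}

For every pair $(R,S)$ we have constructed a Frobenius manifold on a finite covering of a Zariski open part
of the orbit space of $\tw^{(S)}(R)$. We have also determined when the orbit space itself has a semisimple
rational structure and when it has a polynomial one. The following questions are not settled here.
\begin{itemize}
\item What is the least degree of a covering as in Main Theorem \ref{mt1}, and what are the potentials in the
exceptional types?
\item Main Theorem \ref{mt2} assumes semisimplicity. Can a pair outside its list have a rational structure
that is nowhere semisimple?
\item In types $B_l,C_l,D_l$, is every polynomial structure given by \eqref{unit}, up to symmetries?
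\item Which integrable hierarchies correspond to the superpotentials \eqref{LG} in types $B_l,C_l,D_l$ with
$r\ge2$?
\end{itemize}

\end{document}
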